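\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\UW}{\mathrm{UW}_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Sharp Estimates for Lipschitz Maps from Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth estimated the least Lipschitz constant of a degree 1 map from a Riemannian 2-sphere to the unit sphere in terms of the largest diameter $D$ of a component of a distance sphere. We find the optimal form of this estimate in every genus $G$. The Lipschitz constant lies between $\pi/D$ and $(G+1)\Lambda/D$, where $\Lambda\in(3\pi,3.1\pi)$ is its value for one explicit doubled triangle, and neither bound can be improved for any $G$. We also prove, for $G\ge1$, that the Uryson 1-width is at most a constant times $G^{1/2}$ times the degree 1 hypersphericity, and at most a constant times $G^{1/3}$ times the hypersphericity. Both exponents are optimal. The same method answers a question of Balitskiy and Berdnikov.
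\end{abstract}

\maketitle

Let $\Sigma$ be a closed, connected, oriented Riemannian surface of genus $G$. We write $L_1$ for the least Lipschitz constant of a degree 1 map from $\Sigma$ to the unit 2-sphere, and $L$ for the least Lipschitz constant of a map of non-zero degree. Fix a point $p\in\Sigma$, and let $D$ be the supremum of the diameters of the connected components of the level sets of $d(p,\cdot)$. The main theorem of Guth's paper \cite{Gu} states that in genus zero
$$\frac{\pi}{2D}\le L_1\le\frac{(2+\sqrt2)\pi}{D}.$$
Our first goal is the best possible estimate of this kind in every genus.

The answer involves one model space. Give the $(t,y)$-plane the norm $\max(|t|,|y|)$, and glue two copies of the triangle $\{|y|\le t\le 1/2\}$ along their boundaries. The result is a path metric space $P$ homeomorphic to $S^2$. Let $\Lambda$ be the least Lipschitz constant of a degree 1 map from $P$ to the unit sphere.

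\begin{theorem}\label{A}
For every $\Sigma$ and $p$,
$$\frac{\pi}{D}\le L\le L_1\le\frac{(G+1)\Lambda}{D}.$$
In each genus $G\ge0$, the constants $\pi$ and $(G+1)\Lambda$ are optimal, both for $L$ and for $L_1$. Moreover, $3\pi<\Lambda<3.1\pi$.
\end{theorem}

On a 2-sphere, then, $D$ determines $L_1$ up to the factor $\Lambda/\pi<3.1$, in place of Guth's $6.82\ldots$, and up to no smaller factor. We do not have a closed formula for $\Lambda$. The inequalities for $L$ and $L_1$ are proved in section 1.

The \emph{hypersphericity} of $\Sigma$ is $\HS=1/L$, and its \emph{degree 1 hypersphericity} is $\HS_1=1/L_1$. The \emph{Uryson 1-width} $\UW$ of a compact metric space is the infimum of the numbers $W$ for which it maps continuously to a graph with fibers of diameter at most $W$. Guth's theorem implies that the three invariants are comparable on spheres. In higher genus he proved $\UW\le(200G+12)\HS_1$, and remarked that the power of $G$ might not be sharp. His examples have $\UW/\HS_1$ of order $G^{1/2}$ and $\UW/\HS$ of order $G^{1/4}$. Since Theorem \ref{A} is optimal, the map to the components of the distance spheres cannot give less than linear growth. In section 2 we repair that map, and we obtain the true growth of both ratios.

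\begin{theorem}\label{B}
If $G\ge1$, then
$$\UW(\Sigma)\le170\,G^{1/2}\,\HS_1(\Sigma)\qquad\text{and}\qquad \UW(\Sigma)\le3100\,G^{1/3}\,\HS(\Sigma).$$
For every $G\ge 1$, each inequality is sharp up to an absolute constant factor.
\end{theorem}

Balitskiy and Berdnikov \cite[Theorem 1.3]{BB} adapted Guth's argument to closed manifolds whose unit balls have 1-width less than $1/15$. They bounded the 1-width of such a manifold by $\dim H_1(M;\Z/2)+1$. They also constructed orientable surfaces whose width grows like the square root of this number, and asked for the correct order of growth \cite[Remark 4.4 and Question 5.1]{BB}. We show in section 2 that their examples have the largest possible order.

\begin{theorem}\label{C}
Let $M$ be a closed connected Riemannian manifold of any dimension, and let $\beta=\dim H_1(M;\mathbb{Q})$. If every closed unit ball in $M$ has Uryson 1-width less than $1/7$, then $\UW(M)\le17\max(\beta,1)^{1/2}$.
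\end{theorem}

In section 3 we estimate $\Lambda$, and in section 4 we give the examples which show that Theorems \ref{A} and \ref{B} are sharp. Some loss in high genus is to be expected of any simple procedure, because Brady, Guth and Manin \cite{BGM} proved that approximating $L$ or $L_1$ within a constant factor is NP-hard for triangulated surfaces of unbounded genus.

Several of our tools come from earlier work. Mapping a surface to the plane by two distance functions, and then folding it onto two hemispheres, is Guth's idea \cite{Gu}. Counting the loops in a fan of geodesics from $p$ is the method of \cite{BB}, which follows \cite[Appendix 1]{Gr1}. Our coloring lemma for graphs is Papasoglu's minimal separator argument \cite{P}, refined by Nabutovsky \cite{Na}, in essentially the discrete form given by Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}. The main new step is to find a homology class at each place where folding fails, and to show that these classes are independent even when they come from different distance spheres.

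\tableofcontents

\section{Hypersphericity and Distance Spheres}

In this section we prove the inequalities for $L$ and $L_1$ in Theorem \ref{A}, in the following form.

\begin{theorem}\label{chain}
$\pi\,\HS(\Sigma)\le\UW(\Sigma)\le D\le(G+1)\,\Lambda\,\HS_1(\Sigma)$.
\end{theorem}

Throughout the paper $f=d(p,\cdot)$, and subsets carry the ambient distance. We use two standard facts about a compact metric space $X$.
\begin{enumerate}
\item[(W1)] If $X$ has an open cover of multiplicity at most 2 by sets of diameter at most $W$, then $\UW(X)\le W$.
\item[(W2)] If $\UW(X)<W$, then $X=V_1\cup V_2$, where each $V_j$ is a finite disjoint union of open sets of diameter less than $W$.
\end{enumerate}
For the first, map to the nerve of a finite subcover. For the second, pull back the open stars of a fine bipartite subdivision of the target graph.

The inequality $\UW\le D$ is in \cite{Gu}. To see it, apply (W1) to the components of the slabs $\{|f-lb|<b\}$, $l\in\Z$. As $b\to0$, their diameters are at most $D+o(1)$, because a Hausdorff limit of their closures is a connected subset of a level set.

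The first inequality improves Gromov's estimate \cite{Gr2} by a factor of 2. It is a statement of Borsuk--Ulam type; see \cite{AKV} for related results, including the case of the round sphere.

\begin{lemma}\label{antipodal}
If $\phi:\Sigma\to S^2$ is $\ell$-Lipschitz and $\UW(\Sigma)<\pi/\ell$, then $\deg\phi=0$.
\end{lemma}

\begin{proof}
Take $V_1,V_2$ from (W2) and a smooth function equal to 0 off $V_2$ and to 1 off $V_1$. A regular level between 0 and 1 cuts $\Sigma$ into compact connected subsurfaces $K$ of diameter less than $\pi/\ell$. For each $K$, the antipodal set $-\phi(K)$ is connected and disjoint from $\phi(K)$.

Orient each cutting circle $\gamma$, pick $x_\gamma\in\gamma$, and fill $\phi(\gamma)$ by a 2-chain $C_\gamma$ in $S^2\setminus\{-\phi(x_\gamma)\}$. If $\partial K=\sum\epsilon_\gamma\gamma$, then $\phi(K)-\sum\epsilon_\gamma C_\gamma$ is a cycle. The multiplicity of a 2-chain is locally constant away from its boundary. For $\gamma\subset\partial K$, the multiplicity of $C_\gamma$ is zero at $-\phi(x_\gamma)$, and hence on all of $-\phi(K)$. The chain $\phi(K)$ also has multiplicity zero there, so our cycle has degree zero. The sum of these cycles over all $K$ is $\phi(\Sigma)$.
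\end{proof}

For the last inequality we need a construction that makes sense on any closed connected Riemannian manifold $M$ with a base point $p$. Fix numbers $0<a<h$, and consider the planar regions
$$E=\{(t,y):|y|<\min(t,h)\},\qquad T=\{(t,y):|y|\le t\le h-a\}.$$
The interior of $T$ lies in $E$, and the double of $T$ is $P$ scaled by $2(h-a)$.

A \emph{crossing} is a pair $(R,u)$, where $u$ is a 1-Lipschitz function on $M$ and some component of the slab $\{R-a<f<R\}$ contains both a point with $u\le0$ and a point with $u\ge2h$. To a crossing we associate
$$F=(t,y)=(f-R+h,\;u-h):M\to\R^2,\qquad U=F^{-1}(E).$$
The map $F$ is 1-Lipschitz for the maximum norm, and $U\subset\{0<u<2h\}$. Along a minimal geodesic running towards $p$, the function $t$ decreases at unit speed, so $|y|-t$ does not decrease. This gives the following property.
\begin{equation}\label{descent}
\text{If $e\notin U$ and $f(e)\le R$, then minimal geodesics from $e$ to $p$ avoid $U$.}
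\end{equation}

Join the two given points by a smooth embedded arc in the slab. Along it $h-a<t<h$, and $y/t$ passes from below $-1$ to above $1$. Choose a subarc $\sigma$ on which $y/t$ goes from $-1$ to $1$, with $|y/t|<1$ on its interior $\sigma^\circ$. Join the ends of $\sigma$ to $p$ by minimal geodesics, and call the resulting loop $c$. By (\ref{descent}), $c\cap U=\sigma^\circ$. Therefore $F(c)$ misses the interior of $T$. It has winding number $\pm1$ around that interior. Indeed, a ray $\{y=0,\ t\ge t_0\}$ with $0<t_0<h-a$ lies in $E$, so it meets only the part $F(\sigma)$, which crosses it algebraically once.

\begin{lemma}\label{fold}
Suppose that $M=\Sigma$ and $2(h-a)>\Lambda\,\HS_1(\Sigma)$. Then for each crossing, $U$ contains a closed curve $\alpha$ with intersection number $\alpha\cdot c=\pm1$.
\end{lemma}

\begin{proof}
The arc $\sigma^\circ$ is properly embedded in a component $U_0$ of $U$. If it does not separate $U_0$, then some loop in $U_0$ crosses it exactly once, and we are done. Suppose that it separates, and let $\Omega$ be one of the two sides.

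The set $\Omega\cup\sigma^\circ$ is an oriented surface with boundary $\sigma^\circ$. It is closed in $U$, so $F$ maps it properly to $E$. The degree of this map is zero over points with large $t$. Following the ray above, we see that the degree over the interior of $T$ is $\pm1$.

Define a retraction $\rho:\R^2\to T$ by $\rho(t,y)=(t',y')$, where $t'$ is the median of $0,t,h-a$ and $y'$ is the median of $-t',y,t'$. It is 1-Lipschitz for the maximum norm, and it sends the complement of the interior of $T$ to $\partial T$. Map $\Sigma$ to the double of $T$ by $\rho\circ F$, using the first copy of $T$ on $\Omega$ and the second copy elsewhere. The frontier of $\Omega$ lies in $\sigma^\circ\cup(\Sigma\setminus U)$, so it goes to $\partial T$. Since a geodesic leaving $\Omega$ must meet the frontier, our map is 1-Lipschitz. Its degree, computed over the interior of the first copy, is $\pm1$. Composing with a best map from the double of $T$ to the sphere, and with a reflection if necessary, gives $\HS_1(\Sigma)\ge2(h-a)/\Lambda$. This contradicts the hypothesis.
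\end{proof}

\begin{proof}[End of the proof of Theorem \ref{chain}]
Suppose that $q$ and $r$ lie in one component of $\{f=R_0\}$ and that $d(q,r)>(G+1)\Lambda\,\HS_1$. Put $2h=d(q,r)/(G+1)$, and choose $a>0$ with $2(h-a)>\Lambda\,\HS_1$. For $i=0,\dots,G$, the pair
$$\bigl(R_0+a/2,\ d(q,\cdot)-2hi\bigr)$$
is a crossing. The corresponding open sets $U_i$ are disjoint. The arc $\sigma_i$ lies in the closure of $U_i$, so it misses $U_j$ for $j\ne i$. By (\ref{descent}), the whole loop $c_i$ misses $U_j$.

Lemma \ref{fold} now gives disjoint curves $\alpha_0,\dots,\alpha_G$ with $\alpha_j\cdot c_i=\pm\delta_{ij}$. They span a subspace of $H_1(\Sigma;\mathbb{Q})$ of dimension $G+1$ on which the intersection form vanishes. This is impossible in genus $G$.
\end{proof}

\section{Estimates for the Uryson Width}

In this section we prove the inequalities in Theorems \ref{B} and \ref{C}. The plan is as follows. We first show that all the large components of all the distance spheres together fit into $G$ balls of controlled radius. We then color these balls with two or three colors so that each cluster of one color is small, and we color the rest of the surface by the parity of thin slabs. Two colors bound the width at once. Three colors give smaller clusters, and a bound on $\HS$ allows us to remove the triple overlaps.

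Let $M$, $p$, $a$ and $h$ be as in section 1. Call a point $x$ \emph{bad} if its component in $\{|f-f(x)|<a/2\}$ contains a point at distance at least $2h$ from $x$. In that case $(f(x)+a/2,\,d(x,\cdot))$ is a crossing.

Choose a maximal set $x_1,\dots,x_n$ of bad points with pairwise distances at least $4h$, numbered so that $f(x_1)\le\dots\le f(x_n)$. Every bad point is at distance less than $4h$ from some $x_i$. The set $U_i$ belonging to $x_i$ lies in the open ball $B(x_i,2h)$, so the $U_i$ are disjoint, and $\sigma_i$ misses $U_j$ for $j\neq i$. By (\ref{descent}) and our numbering,
\begin{equation}\label{triangular}
c_i\cap U_j=\emptyset\qquad\text{for } i<j.
\end{equation}

\begin{lemma}\label{count}
If $M=\Sigma$ and $2(h-a)>\Lambda\,\HS_1(\Sigma)$, then $n\le G$.
\end{lemma}

\begin{proof}
Take $\alpha_j\subset U_j$ from Lemma \ref{fold}. By (\ref{triangular}), the matrix $(\alpha_j\cdot c_i)$ is triangular, and its diagonal entries are $\pm1$. So the $\alpha_j$ are disjoint and homologically independent.
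\end{proof}

The proof of the next lemma follows \cite{P,Na,ABHK}.

\begin{lemma}\label{color}
Let $k,N\ge1$ be integers, let $H$ be a graph with at most $N$ vertices, and let $m=\lfloor(k!\,N)^{1/k}\rfloor-1$. The vertices can be colored with $k$ colors so that every connected subgraph of one color lies in a ball of radius $m$ in $H$.
\end{lemma}

\begin{proof}
Call a set of vertices admissible if each component of the subgraph it induces lies in a ball of radius $m$ in $H$. Let $Z_0$ be the set of all vertices, and let $Z_{j+1}$ be a smallest subset of $Z_j$ with $Z_j\setminus Z_{j+1}$ admissible. It suffices to show that $Z_k$ is empty.

Suppose that $v\in Z_k$, and write $B_r$ and $S_r$ for the closed ball and the sphere of radius $r$ around $v$. For $0\le r\le m+1$, the set $(Z_{j+1}\setminus B_r)\cup(Z_j\cap S_r)$ has admissible complement in $Z_j$, because each component of that complement lies in $B_{r-1}$ or in $Z_j\setminus Z_{j+1}$. By minimality,
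$$|Z_j\cap S_r|\ge|Z_{j+1}\cap B_r|.$$
Starting from $|Z_k\cap B_r|\ge1$ and summing over radii, we get $|Z_{k-j}\cap B_r|\ge\binom{r+j}{j}$ for $r\le m+1$. Hence $N\ge\binom{m+1+k}{k}\ge(m+2)^k/k!>N$, a contradiction.
\end{proof}

\begin{lemma}\label{cover}
Let $N\ge\max(n,1)$ and $k\ge2$. Then $M$ has an open cover $V_1,\dots,V_k$ such that every open ball of radius $a/8$ lies in some $V_j$, and every component of every $V_j$ has diameter at most $(24h+a/2)(k!\,N)^{1/k}$.
\end{lemma}

\begin{proof}
Consider the slabs $A_l=\{|f-la/4|<a/4\}$, $l\in\Z$. Call a component of a slab \emph{small} if it contains a point $x$ which is not bad. Such a component lies in $B(x,2h)$, so its diameter is at most $4h$. Give it the color 1 or 2 according to the parity of $l$. Distinct small components of the same color are disjoint.

Let $\tau=12h+a/4$. Form a graph on the $x_i$ by joining two of them when their distance is at most $\tau$, and color it by Lemma \ref{color}. Give the open ball $B_i=B(x_i,4h+a/8)$ the color of $x_i$. Let $V_j$ be the union of the small components and the balls $B_i$ of color $j$.

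A ball $B(x,a/8)$ lies in one component of a slab. Either that component is small, or $x$ is bad and the ball lies in some $B_i$. This proves the first claim.

A component of $V_j$ containing no $B_i$ is a single small component. Consider any other component. Two balls in it are linked by a chain of balls of color $j$, in which consecutive balls meet each other or meet a common small component. Consecutive centers are then at distance at most $\tau$. So all the centers lie in one connected subgraph of color $j$, and their mutual distances in $M$ are at most $2m\tau$. Every point of the component is within $8h+a/8$ of a center. The diameter is therefore at most $2m\tau+16h+a/4\le2(m+1)\tau$.
\end{proof}

\begin{theorem}
If $G\ge1$, then $\UW(\Sigma)\le170\,G^{1/2}\,\HS_1(\Sigma)$.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{count} and \ref{cover} with $k=2$ and $N=G$, and then apply (W1) to the components of $V_1$ and $V_2$. Letting $a\to0$ and $2h\to\Lambda\,\HS_1$ gives $\UW\le12\sqrt2\,\Lambda\,G^{1/2}\,\HS_1$. We will show in section 3 that $\Lambda<3.1\pi$, so $12\sqrt2\,\Lambda<170$.
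\end{proof}

\begin{theorem}
If $G\ge1$, then $\UW(\Sigma)\le3100\,G^{1/3}\,\HS(\Sigma)$.
\end{theorem}

\begin{proof}
Scale so that $\HS=1$, and take $a=64$ and $h=69$. Then $2(h-a)=10>\Lambda\,\HS_1$. Lemmas \ref{count} and \ref{cover} give a cover $V_1,V_2,V_3$ whose components have diameter at most $1688\,(6G)^{1/3}<3100\,G^{1/3}$. The functions
$$\psi_j=\min\bigl(8,\ d(\cdot,\Sigma\setminus V_j)\bigr)$$
are 1-Lipschitz, and $\max_j\psi_j=8$ everywhere.

Let $e_1,e_2,e_3\in\mathbb{C}$ be the cube roots of unity. The map $s\mapsto\sum s_je_j$ is a homeomorphism from $\{s\in[0,8]^3:\max s_j=8\}$ to a regular hexagon $Y$ with center 0 and inradius $4\sqrt3$. The boundary of $Y$ corresponds to $\min s_j=0$. Thus $\Psi=\sum\psi_je_j$ is a 2-Lipschitz map from $\Sigma$ to $Y$, and the preimage of the interior of $Y$ is $V_1\cap V_2\cap V_3$.

Each component $\Omega$ of this preimage is mapped properly to the interior of $Y$. We claim that the degree is zero. The exponential map wraps the inscribed disk of $Y$ once over the unit sphere, with Lipschitz constant $\pi/(4\sqrt3)$, and sends its boundary to a point $*$. Send the rest of $Y$ to $*$ as well. Use the composition of this map with $\Psi$ on $\Omega$, and the constant $*$ on $\Sigma\setminus\Omega$. The resulting map has the degree in question, and its Lipschitz constant is at most $2\pi/(4\sqrt3)<1$. Since $\HS=1$, the claim follows.

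The compact set $\Psi^{-1}(0)$ meets only finitely many components $\Omega$. In each of them, choose a compact connected subsurface $K$ containing $\Psi^{-1}(0)\cap\Omega$ in its interior. By the claim, $\Psi(\partial K)$ has total winding number zero around 0. As $K$ is connected and oriented, this is the only obstruction to extending $\Psi|_{\partial K}$ to a map $K\to Y\setminus\{0\}$. Replace $\Psi$ on each $K$ by such an extension, and then project radially to $\partial Y$.

We obtain a continuous map $\Sigma\to\partial Y$ which agrees with $\Psi$ outside $V_1\cap V_2\cap V_3$. Let $\psi_j'$ be its coordinates. The open sets $V_j'=\{\psi_j'>0\}$ cover $\Sigma$, have no common point, and satisfy $V_j'\subset V_j$. Applying (W1) to their components finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $h=1/2$ and $a=1/50$. Since $12.01\sqrt2<17$, Lemma \ref{cover} with $k=2$ reduces the theorem to the inequality $n\le\beta$.

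Distances in the plane will be measured in the maximum norm. Let $z=(0.32,0)$, and let $J$ be the ray from $z$ in the direction of increasing $t$. The open $0.16$-neighborhood of $z$ lies in $T$, and that of $J$ lies in $E$. Note that $1/7<0.16$.

Fix $j$, and let $F_j$ be the map associated to $x_j$. By (W2), the closed unit ball around $x_j$ has a finite relatively open cover $\{O_\nu\}$ of multiplicity at most 2 by sets of diameter less than $1/7$. Choose $z_\nu\in\R^2$ within $1/7$ of every point of $F_j(O_\nu)$, in general position, so that no segment $[z_\nu,z_\mu]$ contains $z$. With a subordinate partition of unity $\chi_\nu$, the map $\sum\chi_\nu z_\nu$ misses $z$ and is within $1/7$ of $F_j$. Interpolate linearly between this map and $F_j$ on the annulus $3/4\le d(x_j,\cdot)\le1$. Outside $B(x_j,3/4)$ the second coordinate of $F_j$ is at least $1/4$. So we get a map $F_j':M\to\R^2\setminus\{z\}$ within $1/7$ of $F_j$.

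The winding number of $F_j'$ around $z$ defines a homomorphism $\omega_j:H_1(M;\Z)\to\Z$. Because $F_j(c_j)$ avoids the interior of $T$ and winds once around it, $\omega_j(c_j)=\pm1$. If $i<j$, then $F_j(c_i)$ misses $E$ by (\ref{triangular}), so $F_j'(c_i)$ misses $J$ and $\omega_j(c_i)=0$. Hence the $\omega_j$ are independent, and $n\le\beta$.
\end{proof}

\section{The Doubled Triangle}

In this section we study the model space $P$. In the coordinates $\xi=(t+y)/2$ and $\eta=(t-y)/2$, each face is the triangle $\{\xi,\eta\ge0,\ \xi+\eta\le1/2\}$, with the norm $|\xi|+|\eta|$. The minimum defining $\Lambda$ is attained, by the Arzel\`a--Ascoli theorem.

\begin{theorem}\label{model}
We have $3\pi<\Lambda<3.1\pi$. Every map of non-zero degree from $P$ to the unit sphere has Lipschitz constant at least $\Lambda$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Put $\kappa=2/\sqrt3$. Let $\Gamma$ be the unit speed curve in $\mathbb{C}$ which starts at $\kappa$, follows the tangent line to the unit circle up to $e^{i\pi/6}$, follows the circle up to $i$, and then moves horizontally to the left. The function $\operatorname{Re}\Gamma$ is concave. Define $s$ by $2\operatorname{Re}\Gamma(s/2)=\kappa-1$, so that
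$$s=2\Bigl(\frac1{\sqrt3}+\arccos\frac{\kappa-1}2-\frac\pi6\Bigr)=3.0942\ldots$$
The map
$$w(\xi,\eta)=\Gamma(2s\xi)+\overline{\Gamma(2s\eta)}-\kappa$$
is $2s$-Lipschitz from the triangle to the Euclidean plane. It sends the sides $\eta=0$ and $\xi=0$ along $\Gamma$ and $\overline\Gamma$. By concavity, it sends the third side into $\{\operatorname{Re}w\le-1\}$. So the image of the boundary avoids the open unit disk and winds once around it.

Follow $w$ by the nearest point projection to the closed unit disk, and then by the $(\pi/2)$-Lipschitz exponential map onto a hemisphere. Using mirror image hemispheres for the two faces gives a map of degree $\pm1$ on $P$. Hence $\Lambda\le\pi s<3.1\pi$.

\emph{Other degrees.} The Jacobian of an $\ell$-Lipschitz map $\phi:P\to S^2$ is at most $|\phi_\xi||\phi_\eta|\le\ell^2$, and the two faces have total coordinate area $1/4$. If $|\deg\phi|\ge2$, it follows that $\ell^2\ge32\pi>(3.1\pi)^2$.

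\emph{The lower bound.} Suppose that $\Lambda\le3\pi$. After scaling $P$ by $3\pi$, we have a 1-Lipschitz map $\phi:P\to S^2\subset\R^3$ of degree 1. Let $O$ and $O'$ be the two copies of $(\pi/2,\pi/2)$. Join both of them by straight segments to the boundary points $A=(0,\pi/2)$, $B=(\pi/2,0)$ and $C=(3\pi/4,3\pi/4)$. This gives a graph $\Theta$ consisting of three arcs of length $\pi$ from $O$ to $O'$.

We first show that $\phi(\Theta)$ lies in a closed hemisphere $H$. We use the fact that
\begin{equation}\label{cos}
d(x,x')+d(x,x'')\le\pi\quad\text{implies}\quad\langle\phi(x),\phi(x')+\phi(x'')\rangle\ge0.
\end{equation}
This provides $H$ unless $\phi(O')=-\phi(O)$. In that case, each path of length $\pi$ from $O$ to $O'$ is mapped isometrically to a meridian. For small $\epsilon>0$, the two copies $x',x''$ of $(\pi/2-\epsilon,\pi/2)$ lie on such a path through $A$, so $\phi(x')+\phi(x'')=2\sin\epsilon\,\phi(A)$. Apply (\ref{cos}) with $x=(\pi/2-\epsilon,0)$ and let $\epsilon\to0$. We find $\langle\phi(B),\phi(A)\rangle\ge0$. The copies of $(\pi/2+\epsilon,\pi/2)$ lie on such a path through $C$, and the same argument gives $\langle\phi(B),\phi(C)\rangle\ge0$. So we may take $H$ centered at $\phi(B)$.

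The graph $\Theta$ cuts $P$ into three disks, each the double of a convex quadrilateral containing one vertex of the triangle. Let $\Delta_1$ be one of them, and let $\Delta_\lambda$ be its image under the homothety of ratio $\lambda\in(0,1]$ centered at that vertex. The curve $\gamma_\lambda=\phi(\partial\Delta_\lambda)$ has length at most $2\pi\lambda$. Let $\mu_\lambda$ be the multiplicity function of $\phi(\Delta_\lambda)$ on $S^2\setminus\gamma_\lambda$. We will show that $\mu_1=0$ outside $H$. Adding over the three disks then gives $\deg\phi=0$, a contradiction.

For $\lambda<1$, the curve $\gamma_\lambda$ is shorter than $2\pi$, so it lies in an open hemisphere $H_\lambda$. The constant value of $\mu_\lambda$ on $-\gamma_\lambda$ is locally constant in $\lambda$ and is zero for small $\lambda$. Therefore $\mu_\lambda=0$ outside $H_\lambda$. Passing to a limit, we find a closed hemisphere $H_1\supset\gamma_1$ outside which $\mu_1=0$. If $H_1\ne-H$, the complements of $H$ and $H_1$ meet, and we are done. If $H_1=-H$, then $\gamma_1$ lies in the great circle $\partial H$. It has degree zero in that circle. Otherwise $\gamma_\lambda$, which is uniformly $O(1-\lambda)$-close to $\gamma_1$, would have length at least $2\pi-O((1-\lambda)^2)$, which exceeds $2\pi\lambda$ for $\lambda$ near 1. So $\mu_1$ has the same value on both sides of $\partial H$, and this value is zero.
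\end{proof}

\section{Extremal Metrics in Every Genus}

In this section we construct the examples that complete the proofs of Theorems \ref{A} and \ref{B}.

\begin{theorem}
In each genus $G$, there is a sequence of pointed surfaces with $L_1D\to\pi$, and a sequence with $LD\to(G+1)\Lambda$.
\end{theorem}

\begin{proof}
For the first sequence, attach $G$ tiny handles inside a tiny disk on the unit sphere. The diameter is at most $\pi+o(1)$. Collapsing the disk and its handles to a point gives $L_1\le1+o(1)$.

The second sequence will degenerate to a chain of $G+1$ copies of $P$. For $\delta$ the reciprocal of a large integer, consider the sawtooth region
$$\{(t,y):0\le y\le G+1,\ -\operatorname{dist}(y,\Z)\le t\le\delta\},$$
with the path metric of the maximum norm. Its double $S_\delta$ is a topological sphere. Form $X_\delta$ by joining each of the $G+1$ tips $(-1/2,i+1/2)$ to a new point $p$ by a segment of length $G+1$. On $S_\delta$, the distance to $p$ is $G+3/2+t$. The sides $y=0$ and $y=G+1$ are at distance $G+1$ in $X_\delta$.

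The metric of $S_\delta$ is a uniform limit of Riemannian metrics. To see this, let $n$ be a large multiple of $1/\delta$. The lines $t\pm y\in\frac1n\Z$ cut $S_\delta$ into disks of perimeter $2/n$, and any segment can be approximated by a staircase in these lines of nearly the same length. Replace each disk by a round hemisphere with the same boundary, which creates no shortcuts in the grid, and smooth the metric.

Now remove tiny disks around the tips, and join the holes by thin tubes of length $G+1$ to a tiny sphere containing the base point. We obtain an oriented Riemannian surface $\Sigma_\delta$ of genus $G$. We can arrange that there is a continuous pointed surjection $\Sigma_\delta\to X_\delta$ which changes distances by less than $\delta/10$ and is a homeomorphism over $S_\delta$ minus the tips.

To estimate $D$, regard the distance function $f$ of $\Sigma_\delta$ as a function on $S_\delta$ minus the tips, and let $R=G+3/2+\delta/2$. The union of $\{f\le R\}$ and the tips is closed, contains the connected set $\{t\le0\}$, and misses the arc $\{t=\delta\}$. Let $K$ be its component containing $\{t\le0\}$, and let $\Omega$ be the component of $S_\delta\setminus K$ containing that arc. A complementary component of a compact connected subset of $S^2$ has connected boundary \cite{Ne}. So $\partial\Omega$ is a connected subset of $\{f=R\}$. It meets both sides $y=0$ and $y=G+1$, because each runs from $K$ to $\Omega$. Hence $D\ge G+1-\delta/10$.

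To estimate $L$, collapse the strip $0\le t\le\delta$ by $t\mapsto\min(t,0)$. This maps $X_\delta$ onto a space $X_0$ made of $G+1$ copies $P_i$ of $P$ and $G+1$ segments. The composite maps $q_\delta:\Sigma_\delta\to X_0$ are surjective, change distances by $o(1)$, and send $[\Sigma_\delta]$ to $\sum[P_i]$. Suppose that there are $\ell$-Lipschitz maps $\phi_\delta:\Sigma_\delta\to S^2$ of non-zero degree along a sequence $\delta\to0$. The Arzel\`a--Ascoli argument gives a subsequence and an $\ell$-Lipschitz map $\phi:X_0\to S^2$ such that the uniform distance from $\phi_\delta$ to $\phi\circ q_\delta$ tends to zero. These maps are eventually homotopic, so $\phi$ has non-zero degree on some $P_i$. By Theorem \ref{model}, $\ell\ge\Lambda$. Thus $\liminf LD\ge(G+1)\Lambda$.

For both sequences, Theorem \ref{chain} supplies the opposite inequality.
\end{proof}

We turn to the exponents in Theorem \ref{B}. The first example below is Guth's \cite[Section 5]{Gu}. The second uses his method of filling a space with thin tubes. Where he used $\mathbb{CP}^2$, we use a 3-manifold with a torsion class. A surface filling a flat 3-manifold appears, for a different purpose, in \cite{ABG}.

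\begin{theorem}
There is a constant $c>0$ such that each genus $G\ge1$ has a surface with $\UW\ge c\,G^{1/2}\,\HS_1$ and a surface with $\UW\ge c\,G^{1/3}\,\HS$.
\end{theorem}

\begin{proof}
Since $\UW\ge\pi\,\HS\ge\pi\,\HS_1$, we may assume that $G$ is large.

Take the double cover of the unit sphere branched over $2G+2$ points which are $\epsilon$-dense, with $\epsilon=O(G^{-1/2})$. Give it a smooth metric slightly larger than the pulled back one. It has genus $G$ and $\HS\ge1$, so $\UW\ge\pi$. The deck involution $\tau$ moves points by less than $3\epsilon$. If $\phi$ is a $(1/\epsilon)$-Lipschitz map to the unit sphere, then $\phi$ and $\phi\circ\tau$ are never antipodal, and $\phi$ is homotopic to the normalization of $\phi+\phi\circ\tau$. This map factors through the double cover, so its degree is even. Hence $\HS_1\le\epsilon$.

For the second example, let $X$ be the quotient of Euclidean $\R^3$ by the group generated by the unit translations in $x$ and $y$ and by $(x,y,z)\mapsto(-x,y,z+1)$. Its injectivity radius is $1/2$. Let $S\subset X$ be the torus $z=0$. The class $[S]\in H_2(X;\Z)$ is non-zero, because $S$ crosses the circle $x=y=0$ exactly once. The slab $0\le z\le1$ shows that $2[S]=0$.

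Consider the cubical grid of mesh $1/n$ in $X$. We build an abstract surface $\Sigma$ from the torus $S$, one tiny sphere for each vertex outside $S$, and one thin tube of length $1/n$ for each edge not contained in $S$. Each end of a tube is attached to the corresponding sphere, or to a tiny hole in $S$ beside the corresponding vertex. We attach the tubes so that $\Sigma$ is oriented. Its genus is $2n^3-n^2+1$. Take the largest $n$ for which this is at most $G$, and add tiny handles to one of the spheres to reach genus $G$. Collapsing the spheres and tubes onto the grid, and closing up the holes, gives a 2-Lipschitz map $\iota:\Sigma\to X$ with $\iota_*[\Sigma]=[S]$.

We bound the width by Gromov's argument \cite{Gr2}. If $\UW(\Sigma)<1/20$, take a cover from (W2). Send each vertex of its nerve to a point in the $\iota$-image of the corresponding set, and each edge to a minimal geodesic. The resulting map $\Sigma\to X$ factors through a graph. It is within $1/10$ of $\iota$, hence homotopic to $\iota$. This contradicts $[S]\ne0$, so $\UW(\Sigma)\ge1/20$.

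Finally, choose $x_v\in\iota^{-1}(v)$ for each grid vertex $v$. By following the grid, we find an absolute constant $C$ such that $d_X(\iota(x),v)\le2/n$ implies $d_\Sigma(x,x_v)\le C/n$. Let $\chi_v$ be a partition of unity on $X$ subordinate to the balls $B(v,1/n)$, and let $\phi:\Sigma\to S^2$ be $(n/C)$-Lipschitz. At each point of $X$, the unit vectors occurring in $\sum\chi_v\phi(x_v)$ make angles at most 1 with each other. So this sum can be normalized to a map $\bar\phi:X\to S^2$. At the point $\iota(x)$, they also make angles at most 1 with $\phi(x)$, so $\bar\phi\circ\iota$ is homotopic to $\phi$. Since $[S]$ is a torsion class, $\bar\phi_*[S]=0$, and $\phi$ has degree zero. Therefore $\HS(\Sigma)\le C/n=O(G^{-1/3})$.
\end{proof}

\end{document}
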